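\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ep}{\epsilon}
\newcommand{\gm}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\lt}{\rightsquigarrow}

\title{On approximate cohomology of continuous cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify, up to approximate cohomology, the continuous cocycles with values in a compact Lie group over a free action of $\Z^d$ on a finite dimensional compact metric space. The invariant consists of a principal bundle over the suspension and of Chern--Simons classes along the orbits. The class of degree three is a genuine obstruction when $d=3$. Over free minimal translations of a tori these classes impose no condition. It follows that a $\GL_n(\C)$-valued cocycle over such translations, in any rank, can be conjugated arbitrarily close to the identity if and only if it has uniform subexponential growth and its bundle is trivial.
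\end{abstract}

\section{Introduction}

A continuous real function over a homeomorphism of a compact metric space is a uniform limit of coboundaries exactly when its integral against every invariant measure is zero. For cocycles with values in a noncommutative group the corresponding question involves topology as well. Avila, Bochi and Damanik studied it for $\mathrm{SL}_2(\R)$ over strictly ergodic systems, where the fibered rotation number plays the main role (\cite{ABD}). Bochi and Navas proved that a matrix cocycle of any size with uniform subexponential growth is a limit of cocycles cohomologous to orthogonal ones. They raised the problem of finding conditions under which the orthogonal cocycle can be taken to be constant, or to be the identity (\S 1.4 of \cite{BN1}). For a minimal diffeomorphism, Bochi later showed that the existence of almost invariant sections of a bundle of isometries is a question of homotopy, provided that the fiber is a compact manifold with finite fundamental group (\cite{Bo}). This applies to cocycles with values in a compact semisimple group.

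For several commuting transformations, a cocycle with subexponential growth can still be conjugated so as to be almost isometric (Theorem E of \cite{BN2}). To our knowledge there has been no criterion for going further, even for $\mathrm{SU}(2)$-valued cocycles over translations of a torus. In rank one a conjugacy only has to be made to vary slowly along long intervals. In rank $d$ it has to vary slowly on large cells of every dimension up to $d$, and the higher homotopy groups of the structure group intervene.

We give a necessary and sufficient condition in every rank, for an arbitrary target cocycle with values in a compact group. Let $\Z^d$ act on a compact metric space $X$. Let $G$ be a compact connected Lie group, with $K=G$, or let $G=\GL_n(\C)$, with $K=\mathrm{U}(n)$. A continuous cocycle $c:\Z^d\times X\to G$ defines a principal bundle $P_c$ over the suspension $(X\times\R^d)/\Z^d$. An isomorphism $P_c\to P_{c'}$ is a continuous map $u:X\times\R^d\to G$ such that
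$$
u(\gm x,t+\gm)=c'(\gm,x)\,u(x,t)\,c(\gm,x)^{-1}.
$$
Let $\omega_k$ be a closed bi-invariant $k$-form on $G$, with values in $\pi_k(G)\otimes\R$, whose integral over a sphere is the class of that sphere. Suppose that $u$ is locally Lipschitz in $t$, uniformly in $x$. For $I\subset\{1,\dots,d\}$ with $k\ge1$ elements and an invariant probability measure $\mu$, put
\begin{equation}\label{mean}
\cs_I(u,\mu)=\int_X\Big(\int_{[0,1]^I}u(x,\cdot)^*\omega_k\Big)\,d\mu(x).
\end{equation}
For $k=1$ these are rotation numbers. For $k\ge3$ they are averaged Chern--Simons invariants. We say that $c$ has \emph{uniform subexponential growth} if $\sup_x\log\|c(\gm,x)^{\pm1}\|=o(|\gm|)$. This is automatic when $G$ is compact.

\begin{thm}\label{M1}
Let $\Z^d$ act freely on a compact metric space of finite covering dimension. Let $c$ be a $G$-valued cocycle and let $c'$ be a $K$-valued cocycle. Then $c'$ is a limit of cocycles cohomologous to $c$ if and only if $c$ has uniform subexponential growth and, for every $\ep>0$, there is an isomorphism $u:P_c\to P_{c'}$ as above with
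$$
\|\cs_I(u,\mu)\|<\ep\quad\text{for all $I$ and all invariant probability measures $\mu$.}
$$
\end{thm}

This is a special case of Theorem \ref{UNI}, which also covers disconnected compact groups and free actions of finitely generated torsion free nilpotent groups. For quasi-periodic cocycles the criterion becomes purely topological. No arithmetic condition is needed.

\begin{thm}\label{M2}
Let $\Z^d$ act freely and minimally on $\T^m$ by translations, and let $c$ and $c'$ be as in Theorem \ref{M1}. Then $c'$ is a limit of cocycles cohomologous to $c$ if and only if $c$ has uniform subexponential growth and $P_c\cong P_{c'}$.
\end{thm}

If $K$ is semisimple and $d\le2$, all the numbers (\ref{mean}) vanish, so the bundle is again a complete invariant. This agrees with the result of \cite{Bo} in rank one. It fails in rank three.

\begin{thm}\label{M3}
There are a free isometric action of $\Z^3$ on $S^5$ and a constant cocycle with values in the simply connected group $G_2$ which has trivial bundle and is not a limit of coboundaries.
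\end{thm}

For compact $G$ the approximation in Theorem \ref{M1} is symmetric in $c$ and $c'$. So the theorem also says when $c$ can be \emph{perturbed} to a cocycle cohomologous to $c'$, which is the form of the problem in \cite{BN1}. For matrix groups we obtain the perturbative statement in rank one. We do not claim it for noncompact groups in higher rank.

\begin{thm}\label{M4}
Let $f$ be a homeomorphism without periodic points of a compact metric space $X$ of finite covering dimension. Let $A$ be a continuous matrix cocycle over $f$ with uniform subexponential growth.

{\rm (1)} Let $A:X\to\GL_n(\R)$ with $n\ne2$, and let $B:X\to \mathrm{O}(n)$ be continuous. Then $A$ is a limit of cocycles cohomologous to $B$ if and only if it is homotopic to one.

{\rm (2)} Let $A:X\to\GL_n(\C)$, and let $B:X\to \mathrm{U}(n)$ be continuous. Then $A$ is a limit of cocycles cohomologous to $B$ if and only if there are isomorphisms $u:P_A\to P_B$ with $\sup_\mu|\cs_{\{1\}}(u,\mu)|$ arbitrarily small.
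\end{thm}

When $f$ is a minimal diffeomorphism, part (1) is essentially contained in \cite{BN1} and \cite{Bo}.

The proof maps $X$ almost equivariantly into a simplicial complex of bounded dimension, using the theorem of Szab\'o, Wu and Zacharias on amenability dimension (\cite{Sz}, \cite{SWZ}). A given isomorphism is then deformed, one skeleton at a time, until its Lipschitz constant on each simplex depends only on the dimension. At each stage the homotopy is corrected by an integral class, so that the obstruction on the next skeleton stays bounded. This rounding device comes from quantitative homotopy theory (\cite{FW}, \cite{CDMW}). Here it is carried out equivariantly, with twisting by two cocycles, and continuously over $X$.

Section 2 fixes the notation. Section 3 contains the estimates for maps from a single cell into $G$. In section 4 we define the Chern--Simons classes and show that the condition on them is necessary, and in section 5 we show that it is sufficient. Section 6 specializes to $\Z^d$ and computes the classes of gauge transformations over a torus. Theorems \ref{M1}--\ref{M4} are proved in section 7. Two standard facts about connections are recorded in section 8.

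\section{Preliminaries}

\begin{NN}\label{conv}
Throughout, $X$ is a compact metric space of finite covering dimension on which a group $\Gamma$ acts by homeomorphisms. We assume that $\Gamma$ has a finite simplicial complex as a classifying space. In particular $\Gamma$ is countable and torsion free.

The group $G$ is either a closed subgroup of $\mathrm{U}(n)$, possibly disconnected, or $\GL_n(\C)$. Its Lie algebra is $\mathfrak g$, and $K=G\cap \mathrm{U}(n)$. Matrices carry the operator norm. We fix a smooth retraction $r$ of a neighborhood of $G$ in $M_n(\C)$ onto $G$ such that $r(aZb)=a\,r(Z)\,b$ for $a,b\in G$. For compact $G$ take the nearest point in the Hilbert--Schmidt norm, and for $\GL_n(\C)$ take the identity.
\end{NN}

\begin{df}
A \emph{cocycle} is a continuous map $c:\Gamma\times X\to G$ with $c(\gm\gm',x)=c(\gm,\gm'x)c(\gm',x)$. The cocycles \emph{cohomologous} to $c$ are
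$$
c^b(\gm,x)=b(\gm x)c(\gm,x)b(x)^{-1},\qquad b\in C(X,G).
$$
We write $c\lt c'$ if there are $b_i$ such that $c^{b_i}(\gm,\cdot)\to c'(\gm,\cdot)$ uniformly for each $\gm$. For compact $G$ this relation is symmetric, since the norm is bi-invariant.

Call $c$ \emph{tame} if for every finite $T\subset\Gamma$ there is $b$ with $\|c^b(\gm,x)\|\le2$ for all $\gm\in T$ and $x\in X$. If $c\lt c'$ and $c'$ is $K$-valued, then $c$ is tame.
\end{df}

\begin{df}\label{Dam}
For a set $V$, let $\Delta(V)$ be the simplicial complex of finitely supported probability vectors on $V$. Each simplex carries the $\ell^1$-metric and is identified with its set of vertices.

The action has \emph{amenability dimension} at most $D_0$ (\cite{GWY}, \cite{SWZ}) if the following holds. For every finite $S\subset\Gamma$ and $\ep>0$ there are a finite $F\subset\Gamma$ and a continuous map $\varphi:X\to\Delta(F)$ such that each $\varphi(x)$ is supported on at most $D_0+1$ points and
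$$
\|\varphi(sx)-s\varphi(x)\|_1<\ep\quad\text{for all } s\in S,\ x\in X.
$$
\end{df}

\begin{thm}[Section 7 of \cite{SWZ}; see \cite{Sz} for $\Z^d$]\label{SWZ}
A free action of a finitely generated infinite nilpotent group on a compact metric space of finite covering dimension has finite amenability dimension.
\end{thm}

\begin{NN}\label{forms}
For $k\ge1$ put $V_k=\pi_k(G)\otimes\R$. The groups $\pi_k(G)$ are finitely generated, and $V_k=0$ for large $k$. Conjugation by $b\in G$ induces a map $b_*$ on $V_k$ which depends only on the component of $b$. We give $V_k$ a norm invariant under this finite group of maps. Fix $R$ such that, for all $k$, every point of $V_k$ is within $R$ of the image of $\pi_k(G)$.

We fix closed $V_k$-valued $k$-forms $\omega_k$ on $G$ such that
\begin{enumerate}
\item[(F1)] $\int_{S^k}f^*\omega_k=[f]\otimes1$ for every based Lipschitz map $f:S^k\to G$;
\item[(F2)] the pull-back of $\omega_k$ by $g\mapsto agb^{-1}$ is $b_*\omega_k$, for all $a,b\in G$.
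\end{enumerate}
Such forms exist. If $G$ is compact with identity component $G_0$, the Hurewicz map $V_k\to H_k(G_0;\R)$ is injective by the Cartan--Serre theorem. A left inverse which commutes with conjugations is a class in $H^k(G_0;V_k)$. Take its unique bi-invariant representative and extend it to $G$ by left translation. For $\GL_n(\C)$ and odd $k<2n$, take the real part of a suitable multiple of $\mathrm{tr}((g^{-1}dg)^k)$. The other $V_k$ are zero. Sections 3--5 apply to any choice of forms with (F1) and (F2).
\end{NN}

\section{Bounded fillings}

\begin{df}
In this section $Q$ is an oriented compact convex polytope of dimension $k\ge1$. A map $f:Q\to G$ is \emph{$L$-bounded} if it is $L$-Lipschitz and $\|f(q)^{\pm1}\|\le L$ for all $q$. A continuous map on $\partial Q$ is $L$-bounded if it is so on each facet. For a Lipschitz map $f:Q\to G$ put
$$
\deg f=\int_Qf^*\omega_k\in V_k.
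$$
\end{df}

We use Stokes' theorem for Lipschitz maps without further comment. All constants in this section depend only on $G$, $Q$ and $L$.

\begin{lem}\label{Lext}
For every $L\ge1$ there are $\eta_0>0$ and $C\ge L$ with the following property. Let $g,g':\partial Q\to G$ be $L$-bounded and at uniform distance $\eta\le\eta_0$. Then there is a $C$-Lipschitz map $\xi:Q\to\mathfrak g$ with $\|\xi\|_\infty\le C\eta$ and $g'=g\exp\xi$ on $\partial Q$. It depends continuously on $g'$ in the uniform norm and vanishes if $g'=g$.

If moreover $f$ is an $L$-bounded extension of $g$, then $f\exp\xi$ is a $C$-bounded extension of $g'$ within $C\eta$ of $f$.
\end{lem}

\begin{proof}
For small $\eta_0$ the map $\xi=\log(g^{-1}g')$ takes $\partial Q$ into $\mathfrak g$. It has norm $O(\eta)$ and a bounded Lipschitz constant on each facet. Fix an interior point $q_0$ and put $\xi(q_0+s(q-q_0))=s\,\xi(q)$ for $q\in\partial Q$ and $s\in[0,1]$. The assertions follow from this formula.
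\end{proof}

\begin{lem}\label{Ldeg}
Let $f:Q\to G$ and $\xi:Q\to\mathfrak g$ be Lipschitz. Suppose that, on each facet, $f$ is $L$-bounded and $\xi$ is $L$-Lipschitz with norm at most $\eta\le1$. Then
$$
\|\deg(f\exp\xi)-\deg f\|\le C'\eta
$$
for a constant $C'$. In particular, $\deg$ is uniformly continuous on the set of $L$-bounded maps with the uniform norm.
\end{lem}

\begin{proof}
Since $\omega_k$ is closed, the difference is, up to sign, the integral over $[0,1]\times\partial Q$ of the pull-back of $\omega_k$ by $(s,q)\mapsto f(q)\exp(s\xi(q))$. This map takes values in a fixed compact set. Its derivatives in $q$ are bounded, and its derivative in $s$ is $O(\eta)$. For the last statement take $\xi=\log(f^{-1}f')$.
\end{proof}

\begin{NN}\label{torsor}
Let $g:\partial Q\to G$ be a Lipschitz map which has a continuous extension to $Q$. Right multiplication by maps $(Q,\partial Q)\to(G,1)$ gives a free transitive action of $\pi_k(G)$ on the homotopy classes of extensions rel $\partial Q$. Every class contains a Lipschitz map: approximate, and correct the boundary values by the formula of Lemma \ref{Lext}. By (F1) and left invariance, $\deg$ depends only on the class, and $\lambda\in\pi_k(G)$ adds $\lambda\otimes1$ to it. Hence
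\begin{enumerate}
\item[(i)] only finitely many classes have degree in a given bounded set;
\item[(ii)] for every $z\in V_k$, some Lipschitz extension has degree within $R$ of $z$.
\end{enumerate}
\end{NN}

\begin{lem}\label{Lfill}
For every $L\ge 1$ there is $L'\ge L$ with the following property. If $f:Q\to G$ is Lipschitz, $f|_{\partial Q}$ is $L$-bounded and $\|\deg f\|\le L$, then $f$ is homotopic rel $\partial Q$ to an $L'$-bounded map.
\end{lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the $L$-bounded maps on $\partial Q$ have a finite $\eta$-dense subset $g_1,\dots,g_l$, where $\eta$ is small enough for Lemmas \ref{Lext} and \ref{Ldeg}. Choose $g_i$ within $\eta$ of $f|_{\partial Q}$, and let $\xi$ be given by Lemma \ref{Lext}, so that $f\exp\xi$ extends $g_i$. By Lemma \ref{Ldeg}, its degree is bounded independently of $f$. By \ref{torsor}(i), it is homotopic rel $\partial Q$ to a member $f_1$ of a finite list of Lipschitz maps which does not depend on $f$. Then $f$ is homotopic rel $\partial Q$ to $f_1\exp(-\xi)$, which is bounded independently of $f$.
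\end{proof}

\section{Chern--Simons classes}

\begin{df}
A \emph{model} is a contractible polyhedral complex $Y$ on which $\Gamma$ acts, affinely on each cell and freely on the set of cells. We use three models: $\Delta(\Gamma)$, the universal cover $Y_0$ of a finite simplicial classifying space, and, for $\Gamma=\Z^d$, the space $\R^d$ divided into unit cubes.

An \emph{isomorphism} $u:c\to c'$ over $Y$ is a continuous map $u:X\times Y\to G$ with
\begin{equation}\label{equiv}
u(\gm x,\gm y)=c'(\gm,x)\,u(x,y)\,c(\gm,x)^{-1}.
\end{equation}
It is \emph{regular} if for each cell $\sg$ there is $L$ such that $u(x,\cdot)|_\sg$ is $L$-bounded for all $x$.
\end{df}

\begin{df}\label{Dcs}
Let $C^j(c;V_k)$ be the space of functions $\theta$ which assign to each oriented $j$-cell $\sg$ of $Y$ an element $\theta(\sg)\in C(X,V_k)$, change sign with the orientation, and satisfy
$$
\theta(\gm\sg)(\gm x)=c(\gm,x)_*\,\theta(\sg)(x).
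$$
Put $(\delta\theta)(\sg)=\theta(\partial\sg)$. Convergence of cochains means uniform convergence on $X$ for each $\sg$.

For a regular isomorphism $u:c\to c'$ define
$$
\theta_u^k(\sg)(x)=\deg\big(u(x,\cdot)|_\sg\big).
$$
This is continuous in $x$ by Lemma \ref{Ldeg}. It lies in $C^k(c;V_k)$ by (F2), and it is a cocycle by Stokes' theorem. Its cohomology class is the $k$-th \emph{Chern--Simons class} of $u$.

The pair $(c,c')$ is \emph{unobstructed} if there are regular isomorphisms $u_i:c\to c'$ and cochains $\beta_i^k\in C^{k-1}(c;V_k)$ such that $\theta^k_{u_i}-\delta\beta^k_i\to0$ for every $k\ge1$.
\end{df}

\begin{lem}\label{Lmodel}
Being unobstructed does not depend on the model. It is unchanged if $c$ is replaced by a cohomologous cocycle.
\end{lem}

\begin{proof}
Let $Y$ and $Y'$ be models. By induction over the orbits of cells, there is an equivariant cellular map $p:Y\to Y'$ which is piecewise linear on each cell. If $u$ is regular over $Y'$, then $u\circ p$ is regular over $Y$, and $\theta^k_{u\circ p}(\sg)=\theta^k_u(p_*\sg)$, where $p_*$ is the cellular chain map. Composition with $p_*$ is continuous on cochains and commutes with $\delta$. This proves the first statement.

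If $u:c\to c'$ is regular and $a\in C(X,G)$, then $ua^{-1}$ is a regular isomorphism $c^a\to c'$, and its cochains are $a_*\theta^k_u$. The map $a_*$ is an isometric isomorphism from the complex of $c$ to that of $c^a$.
\end{proof}

\begin{prop}\label{Nec}
If $c\lt c'$, then $(c,c')$ is unobstructed.
\end{prop}

\begin{proof}
Let $c_i=c^{b_i}\to c'$. Choose an equivariant map $v\mapsto\gm_v$ from the vertices of $Y_0$ to $\Gamma$. For $y\in Y_0$ with barycentric coordinates $y_v$, put
$$
w_i(x,y)=r\Big(\sum_v y_v\,c'(\gm_v,\gm_v^{-1}x)\,c_i(\gm_v,\gm_v^{-1}x)^{-1}\Big).
$$
The sum satisfies (\ref{equiv}) for the pair $(c_i,c')$, by the cocycle identity. On a fixed simplex it tends to $1$, and its Lipschitz constant in $y$ tends to $0$, both uniformly in $x$. There are finitely many orbits of simplices. So for large $i$ the map $w_i$ is a well defined regular isomorphism $c_i\to c'$, and $\theta^k_{w_i}\to0$. Then $u_i=w_ib_i$ is a regular isomorphism $c\to c'$, and $\theta^k_{u_i}\to0$ by (F2).
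\end{proof}

\section{The uniqueness theorem}

\begin{thm}\label{UNI}
Suppose that the action has finite amenability dimension. Let $c$ be a $G$-valued cocycle and let $c'$ be a $K$-valued cocycle. Then $c\lt c'$ if and only if $c$ is tame and $(c,c')$ is unobstructed.
\end{thm}

\begin{proof}
Necessity has been proved. Suppose that $c$ is tame and $(c,c')$ is unobstructed. Let $S\subset\Gamma$ be finite and let $0<\ep<1$. We will find $b$ with $\|c^b(s,x)-c'(s,x)\|<\ep$ for all $s\in S$ and $x\in X$.

\medskip
\emph{Step 1. The constants.}
Let $D_0$ be the amenability dimension and put $D=(D_0+1)(\dim X+1)-1$. Let $\Lambda_0=1$. Given $\Lambda_{k-1}$, let $\Lambda'_k$ be the constant $L'$ of Lemma \ref{Lfill} for the $k$-simplex and
$$
L=2\Lambda_{k-1}+1+(k+1)(R+1).
$$
Let $\Lambda_k$ be the constant $C$ of Lemma \ref{Lext} for the $k$-simplex and $\Lambda_k'$. The number $\Lambda=\Lambda_D$ depends only on $G$ and $D$.

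Choose $F\ni1$ and $\varphi$ as in Definition \ref{Dam} for $S$ and $\ep_1=\ep/(8\Lambda^2)$. Let $T\subset\Gamma$ be a finite symmetric set containing $F^{-1}F$ and $S^{-1}F$. By tameness and Lemma \ref{Lmodel}, we may assume that
\begin{equation}\label{two}
\|c(\gm,x)^{\pm1}\|\le2\quad\text{for all }\gm\in T,\ x\in X.
\end{equation}
Choose a regular isomorphism $u:c\to c'$ over $\Delta(\Gamma)$ and cochains $\beta^k\in C^{k-1}(c;V_k)$, for $1\le k\le D+1$, such that
\begin{equation}\label{small}
\|\theta_u^k(\sg)(x)-\beta^k(\partial\sg)(x)\|\le1
\end{equation}
for all $x\in X$ and all $k$-simplices $\sg\subset T$. All these data are now fixed.

\medskip
\emph{Step 2. The complex.}
Let $\eta>0$. Choose finitely many closed sets $X_j$ ($j\in J$) of diameter at most $\eta$, and a partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $X_j$, such that at most $\dim X+1$ of the $\chi_j$ are nonzero at any point.

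For $v=(\gm,j)\in\Gamma\times J$ put $\kappa(v)=\gm$ and $X_v=\gm X_j$. Let $N$ be the subcomplex of $\Delta(\Gamma\times J)$ consisting of the simplices $\sg$ of dimension at most $D$ such that
$$
X_\sg=\bigcap_{v\in\sg}X_v\ne\emptyset\quad\text{and}\quad\kappa(\sg)\subset\gm F\text{ for some }\gm\in\Gamma.
$$
The group $\Gamma$ acts freely on the set of simplices of $N$, and $X_{\gm\sg}=\gm X_\sg$. The map $\kappa$ extends to an equivariant simplicial map $N\to\Delta(\Gamma)$. We write $\kappa_*$ for its chain map, which sends collapsed simplices to zero. Define
$$
\psi(x)(\gm,j)=\varphi(x)(\gm)\,\chi_j(\gm^{-1}x).
$$
The support of $\psi(x)$ is a simplex $\sg$ of $N$ with $x\in X_\sg$ and $\kappa(\sg)\subset F$. Moreover
\begin{equation}\label{psi}
\|s^{-1}\psi(sx)-\psi(x)\|_1=\|s^{-1}\varphi(sx)-\varphi(x)\|_1<\ep_1\quad\text{for all }s\in S.
\end{equation}

From each orbit of simplices choose a \emph{representative} $\tau$ with $1\in\kappa(\tau)$. Then $\kappa(\tau)\subset F^{-1}F\subset T$, and $X_\tau$ has diameter at most $\eta$. If $\sg=\gm\tau$, then $\gm\in\kappa(\sg)$. Therefore
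\begin{equation}\label{near}
\kappa(\sg)\subset T\ \Longrightarrow\ \sg=\gm\tau\text{ with $\tau$ a representative and }\gm\in T.
\end{equation}
This applies to every face of a representative.

Below, $O(1)$ denotes a bound which is independent of $\eta$, of the sets $X_j$ and of the simplex. Similarly, $o(1)$ denotes a bound which depends only on $\eta$ and tends to $0$ with $\eta$. Both may depend on the data of Step 1.

\medskip
\emph{Step 3. The induction.}
We claim that, for small $\eta$, there are continuous maps
$$
H:X_\sg\times[0,1]\times\sg\to G\qquad(\sg\text{ a simplex of }N),
$$
compatible with restriction to faces, such that $H(x,0,t)=u(x,\kappa(t))$ and
\begin{equation}\label{Heq}
H(\gm x,z,\gm t)=c'(\gm,x)\,H(x,z,t)\,c(\gm,x)^{-1},
\end{equation}
and such that the following hold for every representative $\tau$ of dimension $k$ and all $x,y\in X_\tau$:
\begin{enumerate}
\item[(a)] on $[0,1]\times\tau$, the map $H(x,\cdot)$ is $O(1)$-bounded and within $o(1)$ of $H(y,\cdot)$;
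\item[(b)] $H(x,1,\cdot)$ is $\Lambda_k$-bounded on $\tau$;
\item[(c)] $\|h(\tau)(x)+\beta^{k+1}(\kappa_*\tau)(x)\|\le R+1$, where $h(\tau)(x)=\deg\big(H(x,\cdot)|_{[0,1]\times\tau}\big)$.
\end{enumerate}
By (F2), property (c) then holds for all simplices. By (\ref{two}), (\ref{near}) and the uniform continuity of $c$ and $c'$ on $T\times X$, properties (a) and (b) hold for all $\sg$ with $\kappa(\sg)\subset T$, with $2\Lambda_k$ in place of $\Lambda_k$.

Suppose that $H$ has been constructed on the simplices of dimension less than $k$. Let $\sg$ be a representative of dimension $k$, and fix $x_0\in X_\sg$. For $x\in X_\sg$, the map $H(x,\cdot)$ is already defined on the bottom $\{0\}\times\sg$ and on the sides $[0,1]\times\partial\sg$ of the prism. On these faces it is $O(1)$-bounded and within $o(1)$ of $H(x_0,\cdot)$. For the bottom, this holds because $u$ is regular and is uniformly continuous on $X\times\Delta(T)$.

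We first define $H$ on the top $\{1\}\times\sg$. If $k=0$, take a constant element of $K$ in the component of $u(x_0,\kappa(\sg))$.

Let $k\ge1$. Compose $H(x_0,\cdot)$ with a Lipschitz retraction of the prism onto its bottom and sides, and let $f$ be the restriction of the result to the top. By Stokes' theorem,
\begin{align*}
\deg f&=\theta^k_u(\kappa_*\sg)(x_0)+h(\partial\sg)(x_0)\\
&=\big[\theta^k_u(\kappa_*\sg)-\beta^k(\partial\kappa_*\sg)\big](x_0)+\big[\beta^k(\kappa_*\partial\sg)+h(\partial\sg)\big](x_0).
\end{align*}
By (\ref{small}) and by (c) for the $k+1$ facets,
$$
\|\deg f\|\le1+(k+1)(R+1).
$$
Also $f|_{\partial\sg}$ is $2\Lambda_{k-1}$-bounded. By Lemma \ref{Lfill}, $f$ is homotopic rel $\partial\sg$ to a $\Lambda'_k$-bounded map $f_0$. For $x\in X_\sg$, the map $H(x,1,\cdot)|_{\partial\sg}$ is $2\Lambda_{k-1}$-bounded and within $o(1)$ of $f_0|_{\partial\sg}$. For small $\eta$, Lemma \ref{Lext} extends it to a $\Lambda_k$-bounded map on $\sg$. The extension is within $o(1)$ of $f_0$, is continuous in $x$, and equals $f_0$ at $x_0$. This defines the top and gives (b).

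Next we fill the prism. The map $H(x_0,\cdot)$ is now defined and $O(1)$-bounded on the whole boundary. By the choice of the top, it has a continuous extension. By \ref{torsor}(ii), it has a Lipschitz extension $H_0$ with
\begin{equation}\label{round}
\|\deg H_0+\beta^{k+1}(\kappa_*\sg)(x_0)\|\le R.
\end{equation}
Since $\kappa(\sg)\subset T$, we have $\deg H_0=O(1)$. By Lemma \ref{Lfill} we may take $H_0$ to be $O(1)$-bounded without changing its degree. For small $\eta$, Lemma \ref{Lext} applied to $H_0$ extends $H(x,\cdot)$ over the prism for all $x\in X_\sg$, continuously in $x$, so that (a) holds.

By (a) and Lemma \ref{Ldeg}, $h(\sg)(x)$ is within $o(1)$ of $\deg H_0$. The function $\beta^{k+1}(\kappa_*\sg)$ belongs to a fixed finite set of continuous functions, so it varies by $o(1)$ on $X_\sg$. Thus (c) follows from (\ref{round}) for small $\eta$.

Finally extend $H$ to the translates of $\sg$ by (\ref{Heq}). This is consistent, since $\Gamma$ acts freely on the simplices. There are only $D+1$ stages, so one sufficiently small $\eta$ works for all of them. This proves the claim.

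\medskip
\emph{Step 4. The conjugacy.}
Put $w(x,t)=H(x,1,t)$ and $b(x)=w(x,\psi(x))$. The map $b$ is continuous on each of the closed sets $\{x\in X_\sg:\psi(x)\in\sg\}$. Finitely many of these cover $X$, so $b$ is continuous.

Fix $s\in S$ and $x\in X$. Put $t=\psi(x)$ and $t'=s^{-1}\psi(sx)$. By (\ref{Heq}),
$$
c^b(s,x)=c'(s,x)\,w(x,t')\,w(x,t)^{-1}.
$$
The supports $\sg$ of $t$ and $\sg'$ of $t'$ are simplices of $N$. They satisfy $x\in X_\sg\cap X_{\sg'}$ and $\kappa(\sg),\kappa(\sg')\subset T$. So $w(x,\cdot)$ is $2\Lambda$-bounded on both. The probability vector $t''$ proportional to $\min(t,t')$ lies in $\sg\cap\sg'$, and by (\ref{psi}) its distances to $t$ and to $t'$ are less than $\ep_1$. Hence $\|w(x,t')-w(x,t)\|<4\Lambda\ep_1$. Since $c'$ is unitary,
$$
\|c^b(s,x)-c'(s,x)\|<8\Lambda^2\ep_1=\ep.
$$
\end{proof}

\section{Actions of $\Z^d$}

From now on $\Gamma=\Z^d$, the model is $\R^d$, and $|\gm|$ is the $\ell^1$-norm. A map or form on $X\times\R^d$ is \emph{leafwise smooth} if it is smooth in $t$ and all its $t$-derivatives are continuous on $X\times\R^d$.

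\begin{lem}\label{Ltame}
A cocycle is tame if and only if it has uniform subexponential growth.
\end{lem}

\begin{proof}
If $\|c^b(\gm,\cdot)\|\le2$ for $|\gm|\le l$, then $\|c(\gm,\cdot)\|=O(2^{|\gm|/l})$. This gives one implication. For the other we use Lyapunov norms, as in \cite{BN1}. For $\eta>0$ let
$$
b(x)=\Big(\sum_\gm e^{-2\eta|\gm|}c(\gm,x)^*c(\gm,x)\Big)^{1/2}
$$
when $G=\GL_n(\C)$. The series converges uniformly, and the cocycle identity gives $\|c^b(\gm,x)\|\le e^{\eta|\gm|}$. For compact $G$ there is nothing to prove.
\end{proof}

\begin{lem}\label{Lsmooth}
If there is an isomorphism $u:c\to c'$, then there is a leafwise smooth one, $u'$. If $G$ is compact and $u$ is regular, $u'$ can be chosen with the same Chern--Simons classes as $u$.
\end{lem}

\begin{proof}
Convolve $u$ in $t$ with a narrow smooth bump function and apply $r$. Both operations preserve (\ref{equiv}). If $G$ is compact and $u$ is regular, then $u'=u\exp\xi$ with $\xi=\log(u^{-1}u')$, and $u\exp(s\xi)$ is a homotopy through regular isomorphisms. Integrating $\omega_k$ over $[0,1]\times\tau$, for the $(k-1)$-cubes $\tau$, gives a cochain whose coboundary is $\theta^k_{u'}-\theta^k_u$.
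\end{proof}

\begin{lem}\label{Lmean}
Let $G$ be connected and let $u$ be a regular isomorphism. Then
$$
\inf_{\beta}\ \max_{|I|=k}\ \big\|(\theta^k_u-\delta\beta)([0,1]^I)\big\|_\infty=\max_{|I|=k}\ \sup_\mu\|\cs_I(u,\mu)\|.
$$
\end{lem}

\begin{proof}
As $G$ is connected, $c_*$ is trivial. A cochain $\theta$ is determined by the functions $\theta_I=\theta([0,1]^I)$, and
$$
(\delta\beta)_I=\sum_{i\in I}\pm\big(\beta_{I\setminus\{i\}}\circ e_i^{-1}-\beta_{I\setminus\{i\}}\big),
$$
where $e_1,\dots,e_d$ are the generators of the action. So coboundaries have integral zero against every invariant $\mu$, and the left side is at least the right side.

The complex is the Koszul complex of the commuting operators $f\mapsto f\circ e_i^{-1}-f$, each of which acts as zero on its cohomology. Thus a cocycle $\theta$ is cohomologous to $\theta\circ\gm$ for every $\gm$, and hence to the average of these translates over $\gm\in\{1,\dots,l\}^d$. As $l\to\infty$, weak limits of the corresponding averages of point masses are invariant measures. So the upper limit of the uniform norms of the averages of $\theta_I$ is at most $\sup_\mu\|\int\theta_I\,d\mu\|$.
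\end{proof}

\begin{NN}\label{choice}
For the rest of this section $G$ is connected, and the forms $\omega_k$ are those whose components are the transgressed forms $\tau_{p_i}$ of \ref{App1}. For a $\Z^d$-invariant leafwise smooth form on $X\times\R^d$, define its \emph{means} as in (\ref{mean}). The differential of such a form has zero means.

A leafwise connection on $P_c$ is a leafwise smooth $\mathfrak g$-valued $1$-form in $t$ which transforms by $\mathrm{Ad}\,c$. The zero form is a flat connection $A_c$. If $u:c\to c'$ is a leafwise smooth isomorphism, then $u^*A_{c'}=u^{-1}du$. Therefore, in the notation of \ref{App1},
$$
\Theta_p(A_c,u^*A_{c'})=u^*\tau_p.
$$
\end{NN}

\begin{lem}\label{Ladd}
Let $u:c\to c'$, $v:c'\to c''$ and $g:c'\to c'$ be leafwise smooth isomorphisms.

{\rm (1)} $\cs_I(vu,\mu)=\cs_I(v,\mu)+\cs_I(u,\mu)$.

{\rm (2)} For every leafwise connection $A$ on $P_{c'}$, the forms $g^*\tau_p$ and $\Theta_p(A,g^*A)$ have the same means.
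\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo differentials of invariant forms. By \ref{App1},
$$
\Theta_p(A_c,u^*v^*A_{c''})\equiv\Theta_p(A_c,u^*A_{c'})+\Theta_p(u^*A_{c'},u^*v^*A_{c''})=u^*\tau_p+v^*\tau_p.
$$
This is (1). Similarly,
$$
\Theta_p(A,g^*A)\equiv\Theta_p(A,A_{c'})+\Theta_p(A_{c'},g^*A_{c'})+\Theta_p(g^*A_{c'},g^*A).
$$
The first and last terms cancel, and the middle term is $g^*\tau_p$.
\end{proof}

\begin{prop}\label{Dense}
Let $\Z^d$ act freely on $\T^m$ by translations, let $\mu$ be the Haar measure, and let $c'$ be a $K$-valued cocycle. As $g$ runs over the leafwise smooth $K$-valued isomorphisms $c'\to c'$, the vectors $(\cs_I(g,\mu))_I$ are dense in $\bigoplus_IV_{|I|}$.
\end{prop}

\begin{proof}
Write the action as $\gm x=x+\alpha\gm$, where $\alpha$ is a real $m\times d$ matrix. The map $(x,t)\mapsto(x-\alpha t,t)$ identifies the suspension $M$ with $\T^m\times\T^d$. Restriction of constant forms to the leaves defines a ring homomorphism
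$$
\ell:H^*(M;\R)\to\Lambda^*(\R^d)^*.
$$
A smooth closed form on $M$ is a constant form plus an exact form. So its means are the coordinates of the image of its class under $\ell$.

We have $\ell(H^1(M;\Z))=\Z^d+\alpha^{T}\Z^m$. A vector $\gm\in\R^d$ pairs integrally with this group only if $\gm\in\Z^d$ and $\alpha\gm\in\Z^m$. By freeness this forces $\gm=0$. So the group is dense in $(\R^d)^*$. Taking exterior products, $\ell(H^k(M;\Z))$ is dense in $\Lambda^k(\R^d)^*$ for every $k\ge1$, and so is every nonzero multiple of it.

The bundle $P_{c'}$ is isomorphic to a smooth principal $K$-bundle $P$ over $M$. The isomorphism can be taken leafwise smooth: convolve it along the leaves in local trivializations, patch the resulting matrix valued sections by a partition of unity, and apply $r$. Smooth connections and smooth gauge transformations of $P$ then give leafwise smooth ones of $P_{c'}$.

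Let $A$ be a smooth connection on $P$. By Lemma \ref{Ladd}(2), the means of $g^*\tau_{p_i}$ are given by $\ell([\Theta_{p_i}(A,g^*A)])$. By Lemma \ref{App2}, the tuples of classes $([\Theta_{p_i}(A,g^*A)])_i$ include a fixed nonzero multiple of every integral tuple. The proposition follows.
\end{proof}

\section{The proofs of the main results}

\noindent{\bf Proof of Theorem \ref{M1}}

\begin{proof}
By Theorem \ref{SWZ}, Theorem \ref{UNI} applies. Lemma \ref{Ltame} identifies tameness with uniform subexponential growth. By Lemma \ref{Lmean}, the pair $(c,c')$ is unobstructed exactly when the numbers (\ref{mean}) can be made uniformly small.
\end{proof}

\noindent{\bf Proof of Theorem \ref{M2}}

\begin{proof}
Necessity is part of Theorem \ref{M1}. For the converse, use the forms of \ref{choice}, and take a leafwise smooth isomorphism $u:c\to c'$ (Lemma \ref{Lsmooth}). By minimality, the Haar measure $\mu$ is the only invariant probability measure. By Proposition \ref{Dense} there is $g:c'\to c'$ such that $\cs_I(g,\mu)$ is as close as we wish to $-\cs_I(u,\mu)$, for all $I$ at once. By Lemma \ref{Ladd}(1), the isomorphisms $gu$ satisfy the condition of Theorem \ref{M1}.
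\end{proof}

\noindent{\bf Proof of Theorem \ref{M3}}

\begin{proof}
Let $K=G_2$. It is $2$-connected and $\pi_3(K)=\Z$, so $\omega_3$ is a real form representing a generator of $H^3(K;\Z)$. We use the following result of Borel, Friedman and Morgan (\cite{BFM}): there is a homomorphism $\zeta:\Z^3\to G_2$ whose flat connection on $\T^3$ has Chern--Simons invariant $1/2$ in $\R/\Z$.

Every $K$-bundle over $\T^3$ is trivial. So there is a smooth map $v:\R^3\to K$ with $v(t+\gm)=\zeta(\gm)v(t)$. In this trivialization the flat connection is $v^{-1}dv$, and the cited result says that
$$
\int_{[0,1]^3}v^*\omega_3\in\tfrac12+\Z.
$$

Let $\Z^3$ act on $X=S^5\subset\C^3$ by $\gm x=e^{2\pi i\lambda\cdot\gm}x$, where $1,\lambda_1,\lambda_2,\lambda_3$ are rationally independent. The action is free and isometric. Regard $\zeta$ as a constant cocycle. Then $v$ is an isomorphism from the trivial cocycle to $\zeta$, so $P_\zeta$ is trivial.

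Let $u$ be any regular isomorphism from the trivial cocycle to $\zeta$, and let $I=\{1,2,3\}$. To compute $\cs_I(u,\mu)$ we may assume that $u$ is leafwise smooth, by Lemma \ref{Lsmooth}. Then $g=v^{-1}u$ is a map from the suspension $M\cong S^5\times\T^3$ to $K$. By the homotopy in the proof of Lemma \ref{Lsmooth}, it has the same means as any sufficiently close smooth map $g_1:M\to K$.

The group $H^3(M;\Z)$ is generated by $dt_1\,dt_2\,dt_3$. So $g_1^*\omega_3$ is an integer multiple of this form plus an exact form, and $\cs_I(g,\mu)\in\Z$. By Lemma \ref{Ladd}(1), $\cs_I(u,\mu)\in\frac12+\Z$ for every $u$ and every $\mu$. By Theorem \ref{M1}, $\zeta$ is not a limit of coboundaries.
\end{proof}

\noindent{\bf Proof of Theorem \ref{M4}}

\begin{proof}
We identify a cocycle over $f$ with its value at the generator. A homotopy $C_s$ between two cocycles gives an isomorphism $C_0\to C_1$, determined by
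\begin{equation}\label{hom}
u(fx,s)=C_s(x)C_0(x)^{-1}\qquad(0\le s\le1).
\end{equation}
We use the theorem of Bochi and Navas that a real (respectively complex) matrix cocycle with uniform subexponential growth is a limit of cocycles $C^a$ with $C$ orthogonal (respectively unitary). See Theorem 1.5 of \cite{BN1} and \S 1.2 of \cite{BN2}.

(1) Nearby cocycles are homotopic, which gives one implication. Suppose that $A$ is homotopic to $B^e$. Choose $C^a$ close to $A$, with $C$ orthogonal. Then $C$ is homotopic to $B^{a^{-1}e}$. By polar decomposition, $C$ is homotopic within $\mathrm{O}(n)$ to $B^{e'}$ for some $e'\in C(X,\mathrm{O}(n))$.

By (\ref{hom}) and Lemma \ref{Lsmooth}, there is a regular $\mathrm{O}(n)$-valued isomorphism $B\to C$. Since $n\ne2$, we have $V_1=0$, and the model $\R$ has no cells of higher dimension. So the pair $(B,C)$ is unobstructed. By Theorems \ref{SWZ} and \ref{UNI}, $B\lt C$, and hence $B\lt C^a$. Now let $C^a$ tend to $A$.

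(2) Here $\omega_1=\frac1{2\pi}d\arg\det$. If $C_0$ and $C_1$ are close to $A$, then (\ref{hom}), applied to
$$
C_s=\exp\big(s\log(C_1C_0^{-1})\big)C_0,
$$
gives a regular isomorphism whose cochain $\theta^1$ is uniformly small. Taking $C_0=A$ and $C_1=B^b$ proves necessity.

For the converse, choose $C^a$ close to $A$ with $C$ unitary. By the previous paragraph and the hypothesis, there is a regular isomorphism $u:C^a\to B$ with uniformly small means. By Lemma \ref{Lmean}, the function $\theta^1_u([0,1])$ is the sum of a coboundary and a uniformly small function $q$. Put
$$
C_1(x)=e^{2\pi iq(fx)/n}C(x),\qquad u_1(x,t)=e^{-2\pi itq(x)/n}\,u(x,t)\,a(x)\quad(0\le t\le1).
$$
Then $u_1$ determines a regular isomorphism $C_1\to B$, and $\theta^1_{u_1}$ is a coboundary. Since $C_1$ and $B$ are unitary, the unitary polar part of $u_1$ has the same properties. Theorem \ref{UNI} for $\mathrm{U}(n)$ gives $C_1\lt B$, and by symmetry $B\lt C_1$. Hence $B\lt C_1^a$, and $C_1^a$ is arbitrarily close to $A$.
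\end{proof}

\section{Appendix}

\begin{NN}\label{App1}
We recall some Chern--Weil theory (\cite{CS}). Let $p$ be an invariant polynomial of degree $j$ on $\mathfrak g$. Let $A$ and $B$ be connections on one principal bundle, and let $F_s$ be the curvature of $A+s(B-A)$. Put
$$
\Theta_p(A,B)=j\int_0^1p(B-A,F_s,\dots,F_s)\,ds.
$$
This form is antisymmetric in $A$ and $B$, and it is unchanged when both are pulled back by a bundle isomorphism. Its differential is $p(F_1)-p(F_0)$. The form
$$
\Theta_p(A,B)+\Theta_p(B,C)-\Theta_p(A,C)
$$
is the differential of a universal gauge invariant expression in $A$, $B$ and $C$. These identities are local, so they also hold leafwise. One has $\Theta_p(0,u^{-1}du)=u^*\tau_p$ for a closed bi-invariant form $\tau_p$ of degree $2j-1$ on $G$.

Let $K$ be compact and connected. Choose homogeneous algebraically independent generators $p_1,\dots,p_l$ of the invariant polynomials, of degrees $j_1,\dots,j_l$, which define integral characteristic classes. By the Cartan--Borel transgression theorem, the forms $\tau_{p_i}$ give a basis of the dual of $\bigoplus_k\pi_k(K)\otimes\R$. They are therefore the components of forms $\omega_k$ satisfying (F1) and (F2). For $\GL_n(\C)$ take $p_j(F)=\mathrm{Re}\,\mathrm{tr}((iF/2\pi)^j)$, $1\le j\le n$. These restrict to such generators for $\mathrm{U}(n)$.
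\end{NN}

The next lemma is standard. Compare \S2 of \cite{AB}.

\begin{lem}\label{App2}
Let $K$ be compact and connected. Let $P$ be a smooth principal $K$-bundle over a closed connected manifold $M$, with a connection $A$. There is an integer $q\ge1$ such that, for all integral classes $z_i\in H^{2j_i-1}(M;\R)$, some smooth gauge transformation $g$ satisfies
$$
[\Theta_{p_i}(A,g^*A)]=qz_i,\qquad i=1,\dots,l.
$$
\end{lem}

\begin{proof}
Clutching $P$ by $g$ gives a bundle over $M\times S^1$. This identifies the group of components of the gauge group with $\pi_1(\mathrm{Map}(M,BK),P)$. Up to sign, $[\Theta_{p_i}(A,g^*A)]$ is the integral over $S^1$ of the $i$-th characteristic class of that bundle.

The characteristic classes define a rational equivalence of simply connected spaces $BK\to\prod_iK(\Z,2j_i)$. Since $M$ is a finite complex, it induces a rational equivalence on components of mapping spaces (Chapter II of \cite{HMR}). So the homomorphism
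$$
\pi_1(\mathrm{Map}(M,BK),P)\to\bigoplus_iH^{2j_i-1}(M;\Z)
$$
is a rational isomorphism. Its target is finitely generated, so its image has finite index.
\end{proof}

\end{document}
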